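\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{rr}{Reduction Rule}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fcn}{\operatorname{fcn}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FCN}{\textsc{Face Cover Number}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}\hspace{.5em}}

\title{A Simple Quadratic Kernel for Face Cover\\ on Non-Embedded Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\FCN{} asks whether a planar graph has an embedding in which $k$ faces cover
a prescribed set of terminals. Hamm, Pandey and Szil\'agyi obtained a kernel of
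size $\Oh(k^3)$ by assembling kernels of subgraphs along an SPR-tree. We give a
shorter proof, which also lowers the size to $\Oh(k^2)$. Three reduction rules
leave $\Oh(k^2)$ terminals. The graph is then replaced by one whose size is
linear in the number of terminals, in a step that preserves planarity of
extensions and makes no reference to face covers.
\end{abstract}

\section{Introduction}

Several hard connectivity and separation problems on planar graphs become
tractable when their terminals lie on few faces. \textsc{Steiner
Tree}~\cite{EMV87,KNL20} and \textsc{Multiway Cut}~\cite{PL22} are two
examples. To exploit this, one first has to find an embedding in which few
faces suffice. This leads to the following problem.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\FCN\\[2pt]
\begin{tabular}{l p{0.78\textwidth}}
\textit{Instance:} & A planar graph $G$, terminals $T\subseteq V(G)$, and $k\in\mathbb{N}$.\\
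\textit{Question:} & Can $G$ be embedded so that every terminal lies on one of at most $k$ chosen faces?
\end{tabular}
\end{minipage}}
\end{center}

Bienstock and Monma~\cite{BM88} proved that the problem is NP-complete and
fixed-parameter tractable in $k$. With a fixed embedding it is a case of planar
\textsc{Red-Blue Dominating Set}, for which Garnero, Sau and
Thilikos~\cite{GST17} found a linear kernel. Without a fixed embedding, the
first polynomial kernel is due to Hamm, Pandey and Szil\'agyi~\cite{HPS26}. It
has size $\Oh(k^3)$, and we know of no other proof or later improvement. We
prove their theorem with a smaller bound.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that turns every instance $(G,T,k)$ of
\FCN{} into an equivalent instance $(G',T',k')$ with $k'\le k$ and
$|V(G')|+|E(G')|\in\Oh(k^2)$.
\end{theorem}

\head{Overview of the algorithm}
The proof in~\cite{HPS26} shrinks the terminal set and the graph
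simultaneously. It is a dynamic program over an SPR-tree, with a strengthened
notion of kernel as its invariant, four types of subgraphs, and twelve
reduction rules. We do the two tasks one after the other, and need neither the
dynamic program nor the invariant.

First we reduce the number of terminals to $\Oh(k^2)$. One rule contracts
blocks. The other two leave the graph untouched and only turn terminals into
non-terminals. The main one concerns a part of an SPR-tree with at most two
attachments whose terminals can all be covered by faces passing through it. If
a solution spends two faces on such a part, it may as well cover everything
there. If it spends one, then by Kuratowski's theorem a constant number of
terminals impose all the constraints. This rule treats all node types alike.

Then we shrink the graph. A face cover amounts to a way of attaching $k$ stars
to the terminals while keeping the graph planar. So it is enough to find a
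graph on $\Oh(|T|)$ vertices that has the same planar extensions at $T$.

Such a graph is a \emph{compressed certificate for planarity}. These were
introduced for dynamic planarity testing by Galil, Italiano and
Sarnak~\cite{GIS99}; see also Eppstein et al.~\cite{EGIS96}.
Proposition~\ref{prop:certificate} is therefore not new, but we include a short
proof so that nothing rests on their construction. Several other ingredients
are borrowed as well. Rule~\ref{rr:heavy} and the count of objects on one face
in Section~\ref{sec:count} adapt the terminal-heavy face reduction and the bound
on semi-problematic components from~\cite{HPS26}. Lemma~\ref{lem:rebuild} plays
the role of their rigidization, and Lemma~\ref{lem:blocks} is a closed form of
the usual recursion at cut vertices. Closing a set under lowest common
ancestors, and replacing a piece by a smallest equivalent one, are standard in
kernelization~\cite{BFL16,FLMS12}. The only results we use without proof are the
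classical ones stated in Section~\ref{sec:prelims}.

\head{Organization}
Section~\ref{sec:prelims} fixes notation and deals with cut vertices.
Section~\ref{sec:terminals} bounds the number of terminals.
Section~\ref{sec:graph} shrinks the graph and proves Theorem~\ref{thm:main}.
Section~\ref{sec:conclusion} closes with an open question.

\section{Preliminaries}\label{sec:prelims}

\head{Graph terminology}
Input graphs are simple, while auxiliary graphs may have parallel edges. The
\emph{blocks} of a graph are its maximal 2-connected subgraphs and its bridges.
The \emph{block-cut tree} joins each block to the cut vertices it contains.

\head{Embedded graphs}
We draw graphs on the sphere. A face \emph{covers} the vertices on its
boundary. We write $\fcn(G,T)$ for the least number of faces covering
$T\cap V(G)$, taken over all drawings of $G$. Planarity can be tested, and a
drawing found, in linear time~\cite{HT74}. We also use the following textbook
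facts~\cite{MT01}.
\begin{itemize}
\item[(E1)] A graph is non-planar if and only if it contains a subdivision of
$K_5$ or $K_{3,3}$ (Kuratowski). A simple planar graph on $n$ vertices has at
most $3n$ edges.
\item[(E2)] In a 2-connected plane graph every edge lies on two faces. Two
edges lie on the same two faces if and only if they form an edge cut.
\item[(E3)] A connected simple plane graph is 3-connected if and only if its
faces are bounded by cycles, any two of which are disjoint or meet in just one
vertex or just one edge. These cycles are then the same in every drawing
(Whitney).
\end{itemize}

The following reformulation is folklore.

\begin{observation}\label{obs:hubs}
We have $\fcn(G,T)\le k$ if and only if $G$ extends to a planar graph by at
most $k$ new vertices, called \emph{hubs}, that are adjacent only to terminals
and together are adjacent to all terminals.
\end{observation}
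\begin{proof}
Place a hub in each face of a cover and join it to the terminals on that face.
Conversely, delete the hubs from a drawing and choose the faces that contained
them.
\end{proof}

A set of vertices and edges is \emph{cofacial} if it lies on one face in some
drawing. To test this, subdivide the edges of the set, add one hub, and test
planarity. The subdivisions in (E1) use at most four edges at the hub. Hence
\emph{every non-cofacial set has a non-cofacial subset of size at most four}.

\head{SPR-trees}
Every simple 2-connected planar graph $B$ has an \emph{SPR-tree} $\tau$, which
can be computed in linear time~\cite{HT73,DT96}. Each node carries a
\emph{skeleton}, which is a triangle, a dipole (two vertices and at least three
edges), or a simple 3-connected planar graph. Each edge of $\tau$ pairs two
\emph{virtual edges} with the same ends, one from each of its two skeletons. No
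edge is in two pairs, and unpaired edges are \emph{real}. To \emph{glue} along a
pair is to identify the ends of its two edges and delete both edges. Gluing along
all pairs gives $B$.

Drawings can be glued as well. Each of the two faces at one virtual edge then
merges with a face at its partner, and by reflecting one side we can choose
which merges with which. \emph{The drawings of $B$ are exactly those obtained by
gluing drawings of the skeletons.} (Usually any cycle may be a skeleton. We cut
cycles into triangles, which affects none of these statements.)

A set of nodes of a rooted tree is \emph{closed} if it contains the root and
the lowest common ancestor of any two of its members.

\begin{lemma}\label{lem:closed}
Every set $M_0$ containing the root extends to a closed set of size at most
$2|M_0|$. After deleting a closed set $M$, every component has one neighbour
above it and at most one below, and at most $|M|$ components have two
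neighbours.
\end{lemma}
\begin{proof}
Add the nodes that have at least two children whose subtrees meet $M_0$. There
are fewer than $|M_0|$ of them. A component with two lower neighbours would
contain their lowest common ancestor, and each node is the lower neighbour of at
most one component.
\end{proof}

\subsection*{One-connected case}

If $k=0$ or $T$ is cofacial, we can decide the instance at once. So assume
$k\ge1$ and $\fcn(G,T)\ge2$. Delete all components without terminals. If a
component $G_1$ and a non-empty rest $G_2$ remain, add an edge between a
terminal of each. This preserves $\fcn(G,T)$. Indeed, in any drawing the faces
incident with $G_1$ lie inside a single face of $G_2$, so
$\fcn(G,T)\ge\fcn(G_1,T)+\fcn(G_2,T)-1$. This value is attained even with the new
edge: merge chosen faces at its two ends and draw the edge in the merged face.
We may thus assume that $G$ is connected.

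Let $C$ be the set of cut vertices, and let $d(v)$ be the number of blocks
containing $v$. Call $A$ \emph{admissible} if $T\subseteq A\subseteq T\cup C$,
and put
\[
\val(A)=\sum_{\text{blocks }B}\fcn(B,A)-\sum_{v\in A}(d(v)-1).
\]

\begin{lemma}\label{lem:blocks}
$\fcn(G,T)$ is the minimum of $\val(A)$ over all admissible sets $A$.
\end{lemma}
\begin{proof}
Given $A$, draw every block with an optimal cover of its vertices in $A$, and
attach the blocks to each other one at a time. Whenever we attach a block at a
vertex $v\in A$, both sides have a chosen face at $v$, and we merge these two.
This saves $d(v)-1$ faces at $v$, so $\fcn(G,T)\le\val(A)$.

For the converse we use induction on the number of blocks, one block being
trivial. Let $B$ be a leaf block with cut vertex $v$, and let $G_2$ be the union
of the other blocks. Let $F$ be an optimal cover, and let $F_1$ consist of its
faces that cover a vertex of $B-v$. Since $B-v$ is connected, these lie inside a
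single face of $G_2$. If one of them covers $v$, then
\[
\fcn(B,T+v)\le|F_1|\quad\text{and}\quad\fcn(G_2,T+v)\le|F|-|F_1|+1.
\]
Otherwise they cover no vertex of $G_2$, as face boundaries are connected, and so
\[
\fcn(B,T-v)\le|F_1|\quad\text{and}\quad\fcn(G_2,T)\le|F|-|F_1|.
\]
Let $A_2$ be the set that induction provides in $G_2$, for $T+v$ or $T$
respectively, and put $A=A_2\cup T$. The value of $A$ in $G$ is the value of
$A_2$ in $G_2$ plus $\fcn(B,A)-|A\cap\{v\}|$. This extra term is at most
$|F_1|-1$ in the first case and at most $|F_1|$ in the second. Hence
$\val(A)\le|F|$.
\end{proof}

Call a block \emph{active} if it meets $A$. The active blocks and $A\cap C$
induce a forest $\Phi$ in the block-cut tree. If $a$ blocks are active, then
$\Phi$ has $p=a-\sum_{v\in A}(d(v)-1)$ components, and therefore
\begin{equation}\label{eq:forest}
\val(A)=p+\sum_{B\text{ active}}(\fcn(B,A)-1).
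\end{equation}

\begin{rr}[Block contraction]\label{rr:block}
If the terminals and cut vertices in a block $B$ form a cofacial set in $B$,
contract $B$ to a vertex $z$. Make $z$ a terminal if $B$ contained one.
\end{rr}

\begin{lemma}[Safeness of block contraction]
Rule~\ref{rr:block} preserves $\fcn(G,T)$.
\end{lemma}
\begin{proof}
Note that $B\ne G$, since $\fcn(G,T)\ge2$. By Observation~\ref{obs:hubs},
contraction does not increase the face cover number. Conversely, take an
admissible set of the contracted graph. If it contains $z$, replace $z$ by all
terminals and cut vertices of $B$. The result is admissible in $G$. It has the
same value by~\eqref{eq:forest}, since $p$ is unchanged and $B$ contributes
nothing to the sum.
\end{proof}

We apply the rule exhaustively. Every bridge satisfies its condition, so all
blocks are now 2-connected.

\begin{lemma}\label{lem:active}
If $A$ is admissible and $\val(A)\le k$, then $|A\cap C|\le2k$ and
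\[
\sum_{B\text{ active}}\bigl(\fcn(B,A)+|C\cap V(B)|\bigr)\le8k.
\]
\end{lemma}
\begin{proof}
Every leaf block contains a terminal, since Rule~\ref{rr:block} does not apply.
So contracting the $p$ components of $\Phi$ gives a tree all of whose leaves are
among these $p$ nodes. The degrees of these nodes sum to at most $2p$. That is,
at most $2p$ edges leave $\Phi$.

An active block with $\fcn(B,A)=1$ has a cut vertex outside $A$, again because
the rule does not apply. So there are at most $2p$ such blocks.
By~\eqref{eq:forest}, we have $p\le k$ and at most $k-p$ other active blocks.
Thus $a\le k+p\le2k$, and the numbers $\fcn(B,A)$ sum to $\val(A)-p+a\le2k$.
Cut vertices have degree at least two in the forest $\Phi$, so $\Phi$ has at most
$a$ cut vertices and at most $2a$ edges. The numbers $|C\cap V(B)|$ therefore sum
to at most $2a+2p\le6k$.
\end{proof}

\section{Windows and Terminal Reduction}\label{sec:terminals}

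We now treat a single block. In the next statement, $Y$ stands for its cut
vertices, which a solution may or may not cover inside the block.

\begin{proposition}\label{prop:block}
Given a 2-connected planar graph $B$, disjoint sets $T,Y\subseteq V(B)$, and
$k\ge1$, we can find in polynomial time a set $T'\subseteq T$ such that:
\begin{itemize}
\item[(a)] if $Y'\subseteq Y$ and $\fcn(B,T'\cup Y')\le k$, then
$\fcn(B,T\cup Y')=\fcn(B,T'\cup Y')$;
\item[(b)] if $\fcn(B,T')\le k$, then $|T'|\in\Oh\bigl(k\,(\fcn(B,T')+|Y|)\bigr)$.
\end{itemize}
\end{proposition}

We obtain $T'$ by two rules that remove vertices from $T$. A rule is \emph{safe}
if each of its applications satisfies (a). To prove safeness, we turn a cover $F$
of $Y'$ and the remaining terminals, with $|F|\le k$, into a cover that is no
larger and includes the removed terminals.

Fix an SPR-tree $\tau$ of $B$.

\begin{definition}
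For a subtree $K$ of $\tau$, let $B_K$ be the 2-connected graph obtained by
gluing the skeletons in $K$. Its remaining virtual edges, one for each tree edge
leaving $K$, are its \emph{ports}. Their ends are \emph{poles}, and the other
vertices of $B_K$ are \emph{interior}. We write $T_K$ for the set of interior
terminals. A \emph{window} is a subtree with one or two ports.
\end{definition}

There are only quadratically many windows. Each component of $\tau-K$ is a window
with one port, and we say that it lies \emph{behind} the corresponding port of $K$.

Consider a drawing of $B$, glued from drawings of the skeletons. Each face of
$B_K$ becomes part of a face $f$ of $B$. Since $\tau$ is a tree, $f$ contains at
most one face of $B_K$, which we call its \emph{trace} in $K$. The nodes at which
$f$ has a trace form a subtree $\tau_f$. Two facts are immediate from the gluing.
\begin{itemize}
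\item[(T1)] A tree edge lies in $\tau_f$ if and only if its virtual edges lie on
traces of $f$. So each tree edge lies in $\tau_f$ for exactly two faces $f$.
\item[(T2)] A face covers a vertex if and only if its trace at some node does.
If $f$ has a trace in $K$, then $f$ and this trace cover the same vertices of
$B_K$. If not, $f$ covers no interior vertex of $K$.
\end{itemize}
For a set $F$ of faces, let $F_K$ be the set of their traces in $K$.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $F$ be a set of faces in a drawing of $B$, let $K$ be a window, and let $F'$
be a set of at most $|F_K|$ faces in any drawing of $B_K$. Suppose that every
port lies on at least as many faces of $F'$ as of $F_K$, and that $F'$ covers
every pole that $F_K$ covers. Then some drawing of $B$ has at most $|F|$ faces
that cover all vertices covered by $F'$, and all vertices covered by $F$ that are
not interior to $K$.
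\end{lemma}
\begin{proof}
Keep the drawing behind each port and glue it to the new drawing of $B_K$.
Reflect it if necessary, so that each face that used to merge with a face of
$F_K$ now merges with a face of $F'$. Choose the faces that contain a member of
$F'$, and the faces of $F$ that have no trace in $K$.
\end{proof}

\subsection{Flat windows}

\begin{definition}
A window $K$ is \emph{flat} if it has no interior vertex in $Y$, and in some
drawing of $B_K$ every vertex of $T_K$ lies on a face that contains all ports.
A window is \emph{double} if it has one port, or if its two ports form an edge
cut of $B_K$.
\end{definition}

Let $K$ be a window with a port $e$ and $T_K\neq\emptyset$. If $K$ is double,
then by (E2) both faces at $e$ contain all ports, in every drawing. The required
drawing then exists if and only if $T_K$ and the ends of $e$ form a cofacial set
in $B_K-e$. If $K$ is not double, at most one face of any drawing contains both
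ports. The required drawing then exists if and only if $T_K$ and the ports form a
cofacial set in $B_K$. So flatness is decided by a planarity test.

\begin{rr}[Flat window reduction]\label{rr:flat}
Let $K$ be a flat window with $|T_K|>257$. Select one vertex of $T_K$. For each
of the at most $64$ sets $P$ of ports and poles such that $T_K\cup P$ is not
cofacial in $B_K$, take a non-cofacial subset of $T_K\cup P$ of size at most four
and select its vertices in $T_K$. Remove the unselected vertices of $T_K$ from $T$.
\end{rr}

\begin{lemma}[Safeness of flat window reduction]
Rule~\ref{rr:flat} is safe.
\end{lemma}
\begin{proof}
Let $F$ cover $Y'$ and the remaining terminals. As no interior vertex is in $Y$,
it suffices to find a set $F'$ as in Lemma~\ref{lem:exchange} that covers $T_K$.
Some terminal was selected, so $F_K\ne\emptyset$.

Suppose $F_K$ is a single face, and let $P$ be the set of ports and poles on it.
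This face covers all selected vertices. Hence $T_K\cup P$ is cofacial, for
otherwise the face would contain the non-cofacial subset taken for $P$. Let $F'$
consist of a face containing $T_K\cup P$.

Suppose $|F_K|\ge2$, and take a drawing that witnesses flatness. If $K$ is
double, let $F'$ consist of the two faces containing all ports. Otherwise start
with the one face containing both ports, which covers $T_K$ and all poles. For
each port that lies on two faces of $F_K$, add the second face at that port.
This gives three faces only if both ports lie on two faces of $F_K$. In that
case $|F_K|\ge3$, because $K$ is not double.
\end{proof}

\subsection{Heavy faces}

Let $\mu$ be a node with a 3-connected skeleton, and let $\varphi$ be a face of
this skeleton. There are two kinds of \emph{items} of $\varphi$.
\begin{itemize}
\item Every terminal on $\varphi$ is an item, and is its own only terminal.
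\item A virtual edge on $\varphi$ is an item if the window $K$ behind it has no
interior vertex in $Y$, the set $T_K$ is non-empty, and $T_K$ and the port of $K$
form a cofacial set in $B_K$. The terminals of this item are those in $T_K$.
\end{itemize}
Different items of $\varphi$ have no terminal in common.

\begin{rr}[Heavy face reduction]\label{rr:heavy}
If $\varphi$ has more than $3k+1$ items, remove the terminals of one of them from $T$.
\end{rr}

\begin{lemma}[Safeness of heavy face reduction]
Rule~\ref{rr:heavy} is safe.
\end{lemma}
\begin{proof}
Let $F$ cover $Y'$ and the remaining terminals, with $|F|\le k$. Pick one
terminal from each of $3k+1$ remaining items. A face with trace $\psi\ne\varphi$
at $\mu$ covers picked terminals only from items that lie on $\psi$. By (E3)
these are at most one edge and its two ends. A face with no trace at $\mu$ stays
behind a single virtual edge, so it too covers picked terminals only from one
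edge and its ends. Either way, the face covers at most three picked terminals.
Hence $\varphi$ is the trace of a face of $F$.

If the removed item is a vertex, this face covers it. Otherwise let $K$ be the
window behind the item. By (T1), some face of $F_K$ contains the port. Draw $B_K$
with $T_K$ and the port on one face. Let $F'$ consist of this face, together with
the second face at the port if the port lies on two faces of $F_K$. Now apply
Lemma~\ref{lem:exchange}.
\end{proof}

\subsection{Counting the remaining terminals}\label{sec:count}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Apply Rules~\ref{rr:flat} and~\ref{rr:heavy} exhaustively. Each application
removes a terminal, so this takes polynomial time, and (a) holds by safeness.
From now on the terminals are those of the final set $T'$. For (b), fix a drawing
with a cover $F$ of size $\ell=\fcn(B,T')\le k$. We may assume $\ell\ge1$.

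\head{Marking}
Root $\tau$ at a node of $\tau_f$ for some $f\in F$. Mark the top node of every
$\tau_f$ with $f\in F$, and one node containing each vertex of $Y$. Extend the
marked nodes to a closed set by Lemma~\ref{lem:closed}. If $f\in F$ and $\tau_f$
meets an unmarked component, then it contains the edge above that component,
because its top is marked. By (T1) this happens for at most two faces $f$ per
component.

Now consider each component with two neighbours, and the part of the path between
these neighbours that lies in the component. For each $f\in F$ such that $\tau_f$
meets the component, mark the lowest node of $\tau_f$ on this part. The resulting
set $M$ is still closed, and $|M|\le6(\ell+|Y|)$. By construction,
\begin{quote}
if $f\in F$ and $\tau_f$ meets a component $K$ of $\tau-M$, then $\tau_f$
contains every edge leaving $K$.
\end{quote}
So every face of $F_K$ contains all ports of $K$. These faces cover $T_K$, and no
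vertex of $Y$ is interior to $K$. Thus $K$ is a flat window, and $|T_K|\le257$.

\head{Counting}
Call the traces of $F$ at nodes of $M$ \emph{chosen}. If $f$ has a trace at a
node, then this node is the top of $\tau_f$ or the edge above it lies in
$\tau_f$. So by (T1) there are at most $\ell+2|M|$ chosen traces.

Every terminal is interior to a component of $\tau-M$ or lies on a chosen trace.
Indeed, it lies on a trace of some $f\in F$. If this trace is at a node of a
component $K$ and the terminal is a pole of $K$, then it also lies on the trace of
$f$ at the neighbour across the corresponding port.

At most $|M|$ components have two ports. Every one-port component $K$ with
$T_K\ne\emptyset$ lies behind an edge of a chosen trace. It remains to count, on
one chosen trace $\varphi$, the terminals and the edges with such a component
behind them. In a triangle or a dipole there are at most six. In a 3-connected
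skeleton at most $3k+1$ of them are items. Any other is an edge whose component
has $|F_K|=2$, since $|F_K|=1$ would make it an item. The second face at such an
edge is chosen too, and by (E3) different edges of $\varphi$ give different
faces. So there are at most $k-1$ such edges. In all cases the count is at most
$6k$, and
\[
|T'|\le257\bigl(|M|+6k(\ell+2|M|)\bigr)\in\Oh\bigl(k(\ell+|Y|)\bigr).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:terminals}
In polynomial time we can either decide an instance $(G,T,k)$ of \FCN{} or reduce
it to an equivalent one with the same $k$, a connected graph, and $\Oh(k^2)$
terminals.
\end{corollary}
\begin{proof}
Make $G$ connected and apply Rule~\ref{rr:block} exhaustively. Apply
Proposition~\ref{prop:block} to each block $B$, with $Y=C\cap V(B)$ and the
terminals of $B$ outside $C$. Let $T'$ consist of $T\cap C$ and all terminals that
are kept.

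Clearly $\fcn(G,T')\le\fcn(G,T)$. Conversely, let $A'$ be admissible for $T'$ with
$\val(A')\le k$. By~\eqref{eq:forest}, every block has $\fcn(B,A')\le k$. So (a)
gives $\val(A'\cup T)=\val(A')$, and $\fcn(G,T)\le k$ by Lemma~\ref{lem:blocks}.
The two instances are therefore equivalent.

In a \textsf{YES}-instance, let $A$ be admissible for $T$ with $\val(A)\le k$.
Only active blocks contain terminals, and each has
$\fcn(B,T'\setminus C)\le\fcn(B,A)\le k$. By (b) and Lemma~\ref{lem:active},
$|T'|\le2k+\Oh(k)\cdot8k$, with a constant that is explicit in the proof above.
If $|T'|$ exceeds this bound, we answer \textsf{NO}.
\end{proof}

\section{Shrinking the Graph Around the Terminals}\label{sec:graph}

Two graphs containing a vertex set $X$ are \emph{$X$-equivalent} if, for every
graph $J$ that meets them only in vertices of $X$, their unions with $J$ are both
planar or both non-planar.

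\begin{proposition}[cf.~\cite{GIS99,EGIS96}]\label{prop:certificate}
Given a connected planar graph $G$ and a non-empty set $X\subseteq V(G)$, we can
compute in polynomial time an $X$-equivalent graph with $\Oh(|X|)$ vertices.
\end{proposition}

We first prove this for pieces with a small boundary, and then a variant for
3-connected skeletons.

\subsection{Pieces with a small boundary}

\begin{lemma}\label{lem:small}
Given a graph $L$ and a set $S$ of at most four of its vertices, we can compute in
polynomial time an $S$-equivalent graph whose size is bounded by an absolute
constant.
\end{lemma}
\begin{proof}
A \emph{test} is a simple graph on $S$ and at most six new vertices. A graph
\emph{passes} the test if their union is planar. Suppose that $L$ and $L'$ pass
the same tests and that $L\cup J$ is non-planar. Take a subdivision of $K_5$ or
$K_{3,3}$ in $L\cup J$, keep its part in $J$, and suppress the vertices of degree
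two outside $S$. Together with $S$, this gives a test $J_0$ that $L$ fails. So
$L'\cup J_0$ is non-planar, and $L'\cup J$ contains a subdivision of it. By
symmetry, $L$ and $L'$ are $S$-equivalent.

Now list the graphs containing $S$ in order of size, and return the first one that
passes the same tests as $L$. There are finitely many tests, and hence finitely
many possible outcomes. So the search stops within a bound independent of $L$.
\end{proof}

\subsection{Three-connected skeletons}

\begin{lemma}\label{lem:rebuild}
Let $H$ be a simple 3-connected planar graph, let $X\subseteq V(H)$ with
$|X|\ge3$, and let $E_X=E(H[X])$. In polynomial time we can compute a simple
3-connected planar graph $H'$ with $\Oh(|X|)$ vertices and $H'[X]=H[X]$ that has
the following property. If $J$ meets $H$ and $H'$ only in $X$ and contains a
subdivision of $H[X]$, then $(H-E_X)\cup J$ is planar if and only if
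$(H'-E_X)\cup J$ is planar.
\end{lemma}
\begin{proof}
Draw $H$, and call a face \emph{rich} if it covers at least two vertices of $X$.
These vertices cut its boundary into \emph{arcs}. By (E3), two vertices share at
most two faces, so at most four arcs join them. The pairs joined by an arc form a
planar graph on $X$. Hence there are at most $12|X|$ arcs.

\head{Construction}
Build a plane graph $N$ from $H[X]$ as follows. For each arc with more than one
edge, add a new path of length two between its ends, drawn next to the arc inside
its rich face. Every rich face now contains a face of $N$ with the same vertices
of $X$ and edges of $E_X$, in the same cyclic order. We call this face its
\emph{polygon}. Both faces at an edge of $E_X$ are polygons. By (E3) for $H$, two
polygons meet in at most a vertex or an edge. Make $N$ connected by adding fewer
than $|X|$ further paths of length two, each joining two components through a face
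that is not a polygon.

Next we triangulate each face of $N$ that is not a polygon. Let $a_1a_2\dots a_ma_1$
be its boundary walk, where $m\ge3$. Inside the face, draw a new cycle
$w_1\dots w_m$, join each $w_i$ to $a_i$ and $a_{i+1}$, and join all $w_i$ to a new
central vertex. The result $H'$ is simple, has $\Oh(|X|)$ vertices, and satisfies
$H'[X]=H[X]$.

Each new triangle has at most two vertices in $N$. If it has two, they are joined
by an edge of $N$ outside $E_X$. Such an edge has an end outside $X$, and it lies
on every polygon that contains both its ends. So a triangle meets a polygon in at
most a vertex or an edge. The same holds for two triangles, as $H'$ is simple and
is not itself a triangle. By (E3), $H'$ is 3-connected. Moreover, its rich faces
are exactly the polygons.

\head{Equivalence}
Take a drawing of $(H-E_X)\cup J$. It contains a subdivision of $H$ in which the
edges of $E_X$ are replaced by paths of $J$. By (E3), this subdivision has the faces
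of $H$. The rest of $J$ is drawn inside these faces and is attached only to $X$ and
to those paths. Draw $H'$ with the same paths in place of $E_X$, and copy the
content of each rich face into its polygon. The content of any other face is
attached to at most one vertex, so it can be drawn in any face at that vertex. This
gives a drawing of $(H'-E_X)\cup J$. The converse follows by exchanging $H$ and $H'$.
\end{proof}

\subsection{Assembling the kernel}

\begin{proof}[Proof of Proposition~\ref{prop:certificate}]
Take an SPR-tree of each block, where a bridge gets a single node with the bridge
as its skeleton. For each cut vertex, choose a node containing it in each of its
blocks, and join one of these nodes to the others. We obtain a tree $\tau$ in which
the nodes containing any given vertex form a subtree. Adjacent skeletons share
either a cut vertex or the two ends of a virtual edge.

Mark a node containing each vertex of $X$, root $\tau$ at a marked node, and extend
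the marked nodes to a closed set $M$ with $|M|\le2|X|$. For a component $K$ of
$\tau-M$, let $G_K$ consist of the vertices and real edges of its skeletons. It
meets $X$ and the rest of $G$ only in vertices that $K$ shares with its neighbours.
We perform three steps, each of which yields an $X$-equivalent graph.

First, remove every component $K$ with one neighbour. If it is attached at a cut
vertex, delete $G_K$ except for that vertex. If it is attached at a virtual edge
$uv$, replace $G_K$ by a real edge $uv$. In the latter case $G_K$ contains a
$u$--$v$ path and $G_K+uv$ is planar, so $G_K$ is $\{u,v\}$-equivalent to an edge.
At most $2|M|$ marked nodes and components remain.

Second, consider in turn each node $\mu\in M$ with a 3-connected skeleton $H$. Let
$X_\mu$ consist of the vertices of $H$ that are in $X$ or are shared with a
remaining neighbour, padded to size at least three. A vertex of $X$ in $H$ is shared
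with such a neighbour unless $\mu$ was marked for it. Hence
$\sum_\mu|X_\mu|\in\Oh(|X|)$. Every virtual edge of $H$ lies in $H[X_\mu]$, and the
graph behind it contains a path between its ends. These paths and the real edges of
$H[X_\mu]$ form a subdivision of $H[X_\mu]$. So Lemma~\ref{lem:rebuild} lets us
replace $H$ by a graph with $\Oh(|X_\mu|)$ vertices. The new skeleton is 3-connected
and has the same virtual edges, so the argument applies again at the next node.

Third, each of the at most $|M|$ remaining components $K$ shares at most four
vertices with its two neighbours. Replace $G_K$ by a graph of constant size, using
Lemma~\ref{lem:small}.

The marked skeletons that we did not replace have at most three vertices each. So
the final graph has $\Oh(|X|)$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Corollary~\ref{cor:terminals}. If it decides the instance or leaves no
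terminal, output a trivial instance with the same answer and $k'=0$. Otherwise we
have an equivalent instance with a set $T'$ of $\Oh(k^2)$ terminals. Apply
Proposition~\ref{prop:certificate} with $X=T'$, and discard parallel edges to obtain
$G'$. Taking $J$ to be empty shows that $G'$ is planar, so it has $\Oh(k^2)$ vertices
and edges. Taking $J$ to consist of hubs and their edges shows, by
Observation~\ref{obs:hubs}, that $(G',T',k)$ is equivalent to the input.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Treating the terminals and the graph separately gives a quadratic kernel for \FCN{}
from classical facts about planar graphs. We have not optimized constants. The one
in Lemma~\ref{lem:small} comes from a finiteness argument, and the algorithm does not
need to know it.

Hamm, Pandey and Szil\'agyi~\cite{HPS26} ask for a linear kernel. By
Proposition~\ref{prop:certificate}, it would suffice to reduce the number of
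terminals to $\Oh(k)$. Our count exceeds this only at faces of 3-connected skeletons,
each of which may keep $\Theta(k)$ terminals.

\medskip
\noindent\textbf{Open Question.} \textit{Can the rule for pairs of vertices in the
kernel of Garnero, Sau and Thilikos~\cite{GST17} be adapted to such faces, so that
only $\Oh(k)$ terminals remain in total?}

\end{document}
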